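\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Exact and multicolour versions of the discrepancy Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Csaba, Pluh\'ar and Treglown proved that in a $2$-edge-coloured $n$-vertex graph, minimum degree $(r/(r+1)+\eta)n$ forces a perfect $K_r$-tiling in which one colour is over-represented by $\Omega(n)$ edges. We give an exact form of their theorem: for every $m>0$, minimum degree $rn/(r+1)+m$ forces discrepancy $\Omega(m)$. Both the degree condition and the order of the discrepancy are best possible. Our result holds for any number $q$ of colours, with $r/(r+1)$ replaced by an explicit constant $\rho_{r,q}\le r/(r+1)$. We show that $\rho_{r,q}$ is the true threshold for all but $O(r\log\log r)$ values of $q$, and we characterise the pairs $(r,q)$ whose threshold is $r/(r+1)$. This settles a problem of Chan, Cheng, Gishboliner and Li for almost all $q$.
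\end{abstract}
\maketitle

\section{Introduction}

\subsection{Discrepancy of graphs}
Discrepancy problems for graphs ask when every edge colouring of a host graph admits a copy of a given structure on which the colours are far from evenly distributed. An early result of this kind, for spanning trees of complete graphs, is due to Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS}. We use the following measure of imbalance.

\begin{define}
A \emph{$q$-colouring} of a graph $G$ is a function $f:E(G)\to[q]$. The \emph{discrepancy} of a subgraph $F$ of $G$ is
$$\max_{i\in[q]}\big|\{e\in E(F):f(e)=i\}\big|-\frac{e(F)}{q}.$$
\end{define}

If $q=2$ and the colours are called $-1$ and $1$, this equals $\frac12|\sum_{e\in E(F)}f(e)|$.

Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} showed that $3n/4$ is the asymptotic minimum degree threshold for a Hamilton cycle of linear discrepancy in a $2$-coloured $n$-vertex graph. This was extended to $q$ colours by Freschi, Hyde, Lada and Treglown~\cite{FHLT} and by Gishboliner, Krivelevich and Michaeli~\cite{GKM}. The result of~\cite{FHLT} also describes what happens close to the threshold: minimum degree $(\frac12+\frac1{2q})n+6dq^2$ forces a Hamilton cycle of discrepancy at least $d$.

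\subsection{Perfect tilings in graphs}
A \emph{perfect $K_r$-tiling} of $G$ is a family of copies of $K_r$ in $G$ whose vertex sets partition $V(G)$. Their existence is governed by the following classical theorem.

\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]\label{hs}
If $r$ divides $n$, then every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/r)n$ has a perfect $K_r$-tiling.
\end{thm}

The degree condition here cannot be lowered. Our starting point is the discrepancy version of this result.

\begin{thm}[Balogh, Csaba, Pluh\'ar and Treglown~\cite{BCPT}]\label{bcpt}
For all $r\ge3$ and $\eta>0$ there are $\gamma>0$ and $n_0$ with the following property. If $n\ge n_0$ is divisible by $r$, then every $2$-coloured $n$-vertex graph $G$ with $\delta(G)\ge(\frac r{r+1}+\eta)n$ has a perfect $K_r$-tiling of discrepancy at least $\gamma n$.
\end{thm}

Two-colour thresholds were later found for powers of Hamilton cycles by Brada\v{c}~\cite{Bradac}, and for perfect $H$-tilings by Brada\v{c}, Christoph and Gishboliner~\cite{BCG}. Christoph, Gishboliner and Krivelevich~\cite{CGK} studied the size of the discrepancy when the host graph is complete.

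The work closest to ours is that of Chan, Cheng, Gishboliner and Li~\cite{CCGL}. Let $\delta_{r,q}$ be the infimum of those $\delta$ for which there is a $\gamma>0$ such that, for all large $n$ divisible by $r$, every $q$-coloured $n$-vertex graph of minimum degree at least $\delta n$ has a perfect $K_r$-tiling of discrepancy at least $\gamma n$. Clearly $\delta_{r,q}\ge(r-1)/r$. Throughout the paper we write
$$\binom r2=aq+b,\qquad\text{where $a,b$ are integers and } 0\le b<q.$$
We call $(r,q)$ \emph{divisible} if $b=0$ or $q-b\le r$. Equivalently, $q$ divides some integer in the interval $[\binom r2,\binom{r+1}2]$.

\begin{thm}[Chan, Cheng, Gishboliner and Li~\cite{CCGL}]\label{ccgl}
Let $r\ge3$ and $q\ge2$. Then $\delta_{r,q}\le r/(r+1)$, with equality if $(r,q)$ is divisible. If $q=\binom{r+1}2+1$ then $\delta_{r,q}=\frac{r^2+1}{r^2+r+2}$. If $q\ge\binom{r+1}2+2$ then $\delta_{r,q}=(r-1)/r$, except that $\delta_{3,8}=11/16$.
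\end{thm}

They posed the problem of determining $\delta_{r,q}$ for $q\le\binom r2$. Only $O(r\log r)$ values of $q$ in this range give divisible pairs, so almost all cases were left open. The proofs of Theorems~\ref{bcpt} and~\ref{ccgl} rely on the regularity lemma or the removal lemma, and they require the minimum degree to exceed the threshold by a linear amount.

\subsection{Our main results}
We begin with two colours, where we obtain an exact version of Theorem~\ref{bcpt}.

\begin{thm}\label{two}
Let $r\ge3$, let $n\ge2r(r+1)$ be divisible by $r$, and let $m>0$ be real. Suppose that $G$ is an $n$-vertex graph with
$$\delta(G)\ge\frac{rn}{r+1}+m.$$
Then for every $f:E(G)\to\{-1,1\}$, some perfect $K_r$-tiling $\T$ of $G$ satisfies $|\sum_{e\in E(\T)}f(e)|\ge m/(12r^2)$.
\end{thm}

To state the general result we define a number $\mu=\mu_{r,q}$. If $(r,q)$ is divisible, let $\mu:=1/(r+1)$. Otherwise let
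\begin{equation}\label{mudef}
\lambda:=\min\Big\{a+1,\frac{r-1}b\Big\}\qquad\text{and}\qquad
\mu:=\max\Big\{0,\ \frac{\lambda-1+b/q}{\lambda(r+1)-2(a+1)}\Big\}.
\end{equation}
In both cases set
$$\rho=\rho_{r,q}:=\frac{r-1+\mu}{r}.$$
Thus $\rho=r/(r+1)$ for divisible pairs. For all other pairs $(r-1)/r\le\rho<r/(r+1)$, and $\rho=(r-1)/r$ precisely when $b(q-b)\ge(r-1)q$; see Fact~\ref{arith}.

\begin{thm}\label{main}
Let $r\ge3$ and $q\ge2$, let $n$ be divisible by $r$, and let $m>0$ be real. Suppose that $G$ is a $q$-coloured $n$-vertex graph with
$$\delta(G)\ge\rho_{r,q}\,n+m\qquad\text{and}\qquad\delta(G)\ge(1-1/r)n+3.$$
Then $G$ has a perfect $K_r$-tiling of discrepancy at least $m/(6r^2q^2)$. In particular, $\delta_{r,q}\le\rho_{r,q}$.
\end{thm}

If $\mu>0$ and $n$ is large, the second degree condition follows from the first. For a divisible pair it does so once $n\ge2r(r+1)$, because $\delta(G)-(1-1/r)n$ is then an integer greater than $2$. Since $(r,2)$ is always divisible, Theorem~\ref{two} follows. Our next result shows that Theorem~\ref{main} is usually sharp.

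\begin{thm}\label{sharp}
Let $r\ge3$ and $q\ge2$. If $\mu=0$ then $\delta_{r,q}=\rho_{r,q}=(r-1)/r$. Now let $\mu>0$, and suppose that $(r,q)$ is divisible or that one of the following holds:
\begin{itemize}
\item[(a)] $a=0$;
\item[(b)] $b(a+1)\le r-1$, or $b$ divides $r-1$;
\item[(c)] $r$ is sufficiently large and $\min\{b,r\}(a+1)\ge r(\log_2r)^3$.
\end{itemize}
Then $\delta_{r,q}=\rho_{r,q}$. Moreover, there are $s,C\in\mathbb N$ with the following property. For every positive multiple $n_0$ of $s$ and every non-negative multiple $t$ of $r$, there is a $q$-coloured graph $G$ on $n=n_0+t$ vertices, with $r\mid n$ and $\delta(G)\ge\rho n+(1-\rho)t$, all of whose perfect $K_r$-tilings have discrepancy at most $Ct$.
\end{thm}

So in these cases, which include $q=2$, one cannot allow $m=0$ in Theorem~\ref{main}, and the linear dependence on $m$ is optimal. The values of $\delta_{r,q}$ for divisible pairs and in case (a) are those of Theorem~\ref{ccgl}.

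\begin{cor}\label{cor}
Let $r\ge3$.
\begin{itemize}
\item[(i)] $\delta_{r,q}=r/(r+1)$ if and only if $(r,q)$ is divisible.
\item[(ii)] $\delta_{r,q}=\rho_{r,q}$ for all but $O(r\log\log r)$ values of $q$.
\item[(iii)] $\delta_{r,q}=(r-1)/r$ for all but $O(r\log r)$ values of $q$. The number of $q$ for which $(r-1)/r<\delta_{r,q}<r/(r+1)$ is $\Theta(r\log r)$.
\end{itemize}
\end{cor}

Theorem~\ref{sharp} covers every $q$ when $r\le5$. In particular, the two smallest cases left open in~\cite{CCGL} are $\delta_{5,8}=133/160$ and $\delta_{5,9}=149/180$. It also shows that the threshold oscillates in $q$. For example, $\delta_{12,39}=\delta_{12,66}=12/13$, whereas $\delta_{12,47}=11/12$. We do not solve the problem of~\cite{CCGL} completely: for the exceptional values in (ii) we only have the upper bound of Theorem~\ref{main}.

Section~\ref{notation} fixes notation. In Section~\ref{extremal} we give the extremal examples and deduce Theorem~\ref{sharp} and Corollary~\ref{cor} from Theorem~\ref{main}. Section~\ref{useful} contains two tools. The proof of Theorem~\ref{main} is outlined in Section~\ref{overview} and carried out in Section~\ref{mainproof}; the only outside result it uses is the Hajnal--Szemer\'edi theorem. Section~\ref{open} lists some questions.

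\section{Notation and definitions}\label{notation}
We write $|G|$ for the number of vertices of $G$, and $N(X)$ for the set of common neighbours of a vertex set $X$, with $N(\emptyset)=V(G)$. A vertex counts as a non-neighbour of itself. A \emph{$k$-clique} is a copy of $K_k$, which we identify with its vertex set. We abbreviate $K\cup\{v\}$ and $K\setminus\{v\}$ to $K+v$ and $K-v$. If $\delta(G)>(1-1/k)|G|$ then any $k$ vertices have a common neighbour, so every clique on at most $k$ vertices lies in a $(k+1)$-clique.

Let $\e_1,\dots,\e_q$ be the standard basis of $\mathbb R^q$, and let $f$ be a $q$-colouring of $G$. The \emph{profile} of a subgraph $F$ is $\chi(F):=\sum_{e\in E(F)}\e_{f(e)}$, and $\chi_i(F)$ is its $i$th coordinate. For a function $g:V(G)\to\mathbb R^q$ we write $g(X):=\sum_{v\in X}g(v)$. The next two notions are central to the proof.

\begin{define}
A \emph{switcher} in $G$ is a set $S$ of at most $3r$ vertices such that $G[S]$ has two perfect $K_r$-tilings with different profiles. A \emph{potential} for $G$ is a function $g:V(G)\to\mathbb R^q$ such that $\chi(K)=g(K)$ for every $r$-clique $K$ of $G$.
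\end{define}

If $g$ is a potential, then every perfect $K_r$-tiling of $G$ has profile $g(V(G))$.

For a pair $(r,q)$ that is not divisible, put $D:=\lambda(r+1)-2(a+1)$ and
\begin{equation}\label{phi}
\varphi(x):=(1-2x)(a+1)-\big(1-(r+1)x\big)\lambda-\frac1q\binom r2=Dx-\Big(\lambda-1+\frac bq\Big).
\end{equation}

\begin{fact}\label{arith}
Suppose that $(r,q)$ is not divisible. Then $D\ge1/q$ and $\mu<1/(r+1)$. We have $\varphi(\mu)\ge0$, with equality if $\mu>0$. Also, $\mu=0$ if and only if $b(q-b)\ge(r-1)q$.
\end{fact}
\begin{proof}
If $\lambda=a+1$ then $D=(r-1)(a+1)$. Otherwise $bD=r^2-1-2b(a+1)\ge r-1$, since $b(a+1)\le\binom r2$. So $D\ge1/q$, and the statement about $\varphi(\mu)$ follows from (\ref{mudef}). As $(a+1)q>\binom{r+1}2$, we have $\varphi(1/(r+1))>0$ and hence $\mu<1/(r+1)$. Finally, $\mu=0$ if and only if $\lambda\le1-b/q$. Since $a+1>1-b/q$, this is equivalent to $(r-1)/b\le1-b/q$.
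\end{proof}

\section{The extremal examples}\label{extremal}
Our examples are complete $(r+1)$-partite graphs in which one class is split according to colour. This idea appears in~\cite{BCPT} and, for $q$ colours, in~\cite{CCGL}, where the other $r$ classes have equal sizes. Here it is essential that their sizes may differ.

\begin{prop}\label{construct}
Let $h$ be a $q$-colouring of the complete graph on $[r]$. Let $y_0,\dots,y_r$ be rationals with sum $1$ such that $y_j\ge y_0=\mu$ for all $j$. Suppose that
\begin{equation}\label{load}
\Lambda_i:=\sum_{jk:\,h(jk)=i}(1-y_j-y_k)\le\frac1q\binom r2\qquad\text{for all }i\in[q].
\end{equation}
Then the graphs described in Theorem~\ref{sharp} exist.
\end{prop}
\begin{proof}
Choose a multiple $s$ of $r$ so that all the sizes below are integers whenever $s\mid n_0$. Let $G_0$ be the complete $(r+1)$-partite graph with classes $V_0,\dots,V_r$, where $|V_j|=(1-y_j)n_0/r$. Then $|G_0|=n_0$ and $\delta(G_0)=\rho n_0$. Since $\sum_i\Lambda_i=\binom r2-(r-1)(1-y_0)$, we can partition $V_0$ into sets $U_1,\dots,U_q$ with
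$$(r-1)|U_i|=\Big(\frac1q\binom r2-\Lambda_i\Big)\frac{n_0}r.$$
Give colour $i$ to all edges meeting $U_i$. For $1\le j<k\le r$, give colour $h(jk)$ to all edges between $V_j$ and $V_k$. Form $G$ by adding $t$ vertices adjacent to all other vertices, with the new edges coloured arbitrarily. Then $\delta(G)\ge n-(1-\rho)n_0=\rho n+(1-\rho)t$.

Let $\T$ be a perfect $K_r$-tiling of $G$. Below, the constants implicit in $O(t)$ depend only on $r$. All but at most $t$ tiles lie in $G_0$. These tiles cover all but at most $rt$ vertices of $G_0$, and each of them misses exactly one class. So $y_jn_0/r+O(t)$ of them miss $V_j$, and $(1-y_j-y_k)n_0/r+O(t)$ of them contain an edge between $V_j$ and $V_k$. Therefore, for every colour $i$,
\[\chi_i(\T)=\Lambda_i\frac{n_0}r+(r-1)|U_i|+O(t)=\frac{e(\T)}q+O(t).\qedhere\]
\end{proof}

For non-divisible pairs, condition (\ref{load}) can be met by solving a partitioning problem in $K_r$. Given weights on the vertices of $K_r$, the weight of an edge is the sum of the weights of its ends, and the weight of a set of edges is the sum of the weights of its members.

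\begin{lem}\label{weights}
Suppose that $(r,q)$ is not divisible and $\mu>0$. Suppose that the vertices of $K_r$ have non-negative rational weights $z_1,\dots,z_r$ with sum $1$, and that there are $b$ disjoint sets of edges, each of size at most $a+1$ and weight at least $\lambda$. Then there are $h$ and $y_0,\dots,y_r$ as in Proposition~\ref{construct}.
\end{lem}
\begin{proof}
We have $\binom r2=b(a+1)+(q-b)a$. So we can enlarge the given sets to colour classes $1,\dots,b$ of size $a+1$, and split the remaining edges into $q-b$ colour classes of size $a$. Let $y_0:=\mu$ and $y_j:=\mu+(1-(r+1)\mu)z_j$ for $j\in[r]$. If $i>b$ then $\Lambda_i\le a$. If $i\le b$ then, as $\varphi(\mu)=0$,
\[\Lambda_i\le(1-2\mu)(a+1)-\big(1-(r+1)\mu\big)\lambda=\frac1q\binom r2.\qedhere\]
\end{proof}

In case (c) we use weights proportional to powers of two, and balance the sets one binary digit at a time.

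\begin{lem}\label{digits}
Suppose that $(r,q)$ is not divisible, that $\ell:=\log_2r\ge200$, and that $\min\{b,r\}(a+1)\ge r\ell^3$. Then the vertices of $K_r$ can be given non-negative integer weights with sum $b$ so that there are $b$ disjoint sets of edges, each of size at most $a+1$ and weight exactly $r-1$.
\end{lem}
\begin{proof}
Since $q>r+1$ we have $a+1\le r$, so $\min\{b,r\}\ge\ell^3$. Also $a+1\ge\ell^3$, so $b\le r^2/\ell^3$. Let $u:=\lceil2b/r\rceil$ and $\sigma:=ur/b$. Then
$$2\le\sigma\le\frac{3r}{\min\{b,r\}}.$$
In particular $b/u=r/\sigma\ge100$. Let $p$ be the largest integer with $2^p\le r/(100\sigma)$, so that $0\le p\le\ell$.

Choose $u_0,\dots,u_{p-1}\in\{u,u+1\}$ in turn so that $b-\sum_{j\le i}u_j2^j$ is divisible by $2^{i+1}$ for each $i<p$. As $\sum_{i<p}u_i2^i<2u\cdot2^p<b$, we can write $b=\sum_{i=0}^pu_i2^i$ with an integer $0<u_p<200u$. Let $k:=\sum_iu_i\le3u\ell$. If $u=1$ then $k^2\le9\ell^2\le b$. If $u\ge2$ then $u\le4b/r$, so $k^2\le144\ell^2b^2/r^2\le b$. Thus in both cases $k^2\le b$, and so $k\le r/2$.

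For $0\le i\le p$ give weight $2^i$ to $u_i$ vertices, and give weight $0$ to the other $r-k$ vertices. The total weight of the edges is $b(r-1)$. An edge has \emph{level $i$} if its ends have weights $2^i$ and $0$. For $i<p$, the number $u_i(r-k)$ of such edges lies between $b$ and $2\sigma b$.

We now distribute the edges of positive weight among $b$ sets. The \emph{deficit} of a set is $r-1$ minus its current weight. So the deficits always sum to the weight of the edges not yet placed. First put the $\binom k2\le b$ edges with two ends of positive weight into distinct sets.

Next treat the levels $i=0,\dots,p-1$ in turn, maintaining that all deficits are divisible by $2^i$ when we reach level $i$. Give one edge of level $i$ to each set whose deficit is an odd multiple of $2^i$. All deficits are now divisible by $2^{i+1}$, and so is their sum. Hence an even number of edges of level $i$ remain. Distribute these in pairs, as evenly as possible. Each set receives at most $2\sigma+3\le4\sigma$ edges of level $i$.

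At this point each set has weight at most $2^{p+1}+4\sigma2^p\le5\sigma2^p<r-1$. So the deficits are positive multiples of $2^p$, and the edges of level $p$ can be distributed to make every deficit zero. Each set receives at most $r/2^p<200\sigma$ of them. The size of each set is therefore at most
\[1+4\sigma\ell+200\sigma\le6\sigma\ell\le\frac{18r\ell}{\min\{b,r\}}\le a+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Theorem~\ref{main} gives $\delta_{r,q}\le\rho$, which settles the case $\mu=0$. If $\mu>0$, the graphs of Proposition~\ref{construct} with $t=0$ give $\delta_{r,q}\ge\rho$. So it suffices to satisfy the hypothesis of that proposition.

If $(r,q)$ is divisible, take all $y_j=1/(r+1)$, and let $h$ use each colour at most $\lceil\binom r2/q\rceil\le\binom{r+1}2/q$ times. Then (\ref{load}) holds.

Otherwise we apply Lemma~\ref{weights}. In case (a) we have $b=\binom r2$ and $\lambda=2/r$; take all $z_j=1/r$ and let each set be a single edge. In case (b), $\lambda$ is an integer with $b\lambda\le r-1$; take $z_1=1$ and $b$ disjoint sets of $\lambda$ edges at vertex $1$. In case (c), divide the weights given by Lemma~\ref{digits} by $b$.
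\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorems~\ref{main} and~\ref{sharp} and Fact~\ref{arith}. For the other parts we may assume that $r$ is large, and we may ignore the values $q\le r$. Thus $a<r/2$.

If $\mu>0$ then $\min\{b,q-b\}<2r$, by Fact~\ref{arith} and the definition of a divisible pair. For $a=0$ this leaves at most $2r$ values of $q$. For fixed $a\ge1$, the numbers $b=\binom r2-aq$ and $q-b=(a+1)q-\binom r2$ run through arithmetic progressions as $q$ varies, so at most $4r/a+2$ values of $q$ have $\mu>0$. Summing over $a$ gives the first statement of (iii).

The same bound shows that only $O(r\log\log r)$ values of $q$ have $\mu>0$ and $a+1<\ell^3$, where $\ell=\log_2r$. If $a+1\ge\ell^3$ and (c) fails, then $b<r\ell^3/a$. This leaves at most $r\ell^3/a^2+1$ values of $q$ for each such $a$, and $O(r)$ values in total. This proves (ii).

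Finally, for each $1\le a\le r/5$ there are at least $\lfloor(r-1)/a\rfloor$ integers $b\in[r-1]$ for which $q:=(\binom r2-b)/a$ is an integer. Each such $q$ exceeds $2r$, so it determines $a$ and $b$, and $(r,q)$ is not divisible. Moreover $b(q-b)<(r-1)q$. Hence $0<\mu<1/(r+1)$ for $\Omega(r\log r)$ values of $q$. Together with (ii), this completes the proof of (iii).
\end{proof}

\section{Useful results}\label{useful}

\subsection{Partitions into cliques}
The full form of the Hajnal--Szemer\'edi theorem~\cite{HS} states that a graph of maximum degree less than $k$ has a partition into $k$ independent sets whose sizes differ by at most one. We use it as follows.

\begin{lem}\label{mixed}
Let $H$ be an $n$-vertex graph with $\delta(H)=(r-1+\nu)n/r$, where $0<\nu\le1/(r+1)$. Then $V(H)$ can be partitioned into $\nu n$ cliques of size $r+1$ and $(1-(r+1)\nu)n/r$ cliques of size $r$.
\end{lem}
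\begin{proof}
Apply the theorem to the complement of $H$ with $k=n-\delta(H)=(1-\nu)n/r$. As $r<n/k\le r+1$, all classes have size $r$ or $r+1$, and exactly $n-rk=\nu n$ of them have size $r+1$.
\end{proof}

\subsection{Moving between cliques}
Let $J$ be a clique, possibly empty. Two $(r+1)$-cliques are \emph{$J$-equivalent} if they are the ends of a sequence of $(r+1)$-cliques, all containing $J$, in which consecutive members share $r$ vertices. When $J=\emptyset$ we simply say \emph{equivalent}.

Just above minimum degree $(1-1/r)n$ there may be several equivalence classes. These were studied by Allen, B\"ottcher and Hladk\'y~\cite{ABH} for triangles and by Hng~\cite{Hng} in general. The next lemma shows that the classes overlap heavily. Its proof adapts the argument in~\cite{ABH} that triangle components are large.

\begin{lem}\label{meet}
Let $H$ be an $n$-vertex graph with $\delta(H)>(1-1/r)n$, and let $2\le t\le r$. Suppose that $Q_1,\dots,Q_t$ are $(r+1)$-cliques containing a clique $J$. Then there are $(r+1)$-cliques $Q_1',\dots,Q_t'$ with at least $r-t+1$ common vertices such that each $Q_i'$ is $J$-equivalent to $Q_i$.
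\end{lem}
\begin{proof}
We use downward induction on $|J|$. There is nothing to prove if $|J|\ge r-t+1$, so assume that $k:=r-|J|\ge t$. Let $d:=n-\delta(H)<n/r$ and $U:=N(J)$. Every vertex has at most $d$ non-neighbours, so $|U|\ge n-|J|d>kd$.

Let $W_i$ be the set of vertices in $U$ that lie in no clique $J$-equivalent to $Q_i$. Extend $Q_i\setminus J$ to a maximal clique $P$ of $H[U]$, and let $p:=|P|\ge k+1$. The union of $J$ with any $k+1$ vertices of $P$ is $J$-equivalent to $Q_i$. Hence a vertex of $W_i$ has at most $k-1$ neighbours in $P$. By maximality, every vertex of $U$ has a non-neighbour in $P$. Counting non-adjacent pairs in $P\times U$ gives
$$|U|+(p-k)|W_i|\le pd.$$
So $|W_i|<d<|U|/t$, and some $u\in U$ lies in none of $W_1,\dots,W_t$. Replace each $Q_i$ by a $J$-equivalent clique containing $u$, and apply the induction hypothesis to $J+u$.
\end{proof}

\section{Overview of the proof of Theorem~\ref{main}}\label{overview}
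As in~\cite{BCPT,CCGL}, we split into cases according to whether $G$ has many small subgraphs that can be tiled in two ways with different profiles. We work directly with disjoint switchers in $G$, as has been done for hypergraph matchings (see e.g.~\cite{BTZ,HLM}). If there are $\Omega(m)$ disjoint switchers, we tile the rest of $G$ and choose the better tiling of each switcher. Otherwise we delete $O(m)$ vertices and obtain a graph $H$ with no switcher.

We show that $H$ then has a potential (Lemma~\ref{potential}). So all perfect $K_r$-tilings of $H$ have the same profile, and this profile can be computed from any partition of $H$ into cliques of sizes $r$ and $r+1$.

The main step is Lemma~\ref{structure}. It says that either all $(r+1)$-cliques of $H$ have the same profile, or their profiles all have the form $M+r\e_j$ for one fixed vector $M$. For a non-divisible pair, the first alternative makes some colour too rare. Under the second, the $b$ most frequent colours of $M$ are over-represented once $\delta(H)>\rho|H|$, as we see by applying Lemma~\ref{mixed}.

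\section{Proof of Theorem~\ref{main}}\label{mainproof}
Throughout this section $r\ge3$, and all graphs carry a $q$-colouring $f$.

\subsection{Switchers and potentials}

\begin{lem}\label{many}
Let $G$ be an $n$-vertex graph with $r\mid n$ and $\delta(G)\ge(1-1/r)n+3t$. If $G$ has $t$ disjoint switchers, then it has a perfect $K_r$-tiling of discrepancy at least $t/q$.
\end{lem}
\begin{proof}
Let $X$ be the union of the switchers. Then $r$ divides $|X|$, and $|X|\le3rt$. So $G-X$ has a perfect $K_r$-tiling by Theorem~\ref{hs}. For each switcher fix two tilings with different profiles. For $i\in[q]$, extend the tiling of $G-X$ to a perfect tiling $\T_i$ of $G$ by choosing, in each switcher, a fixed tiling with the most edges of colour $i$.

If $x,x'\in\mathbb Z^q$ are distinct and have the same coordinate sum, then $\sum_i\max\{x_i,x_i'\}\ge\sum_ix_i+1$. Hence $\sum_i\chi_i(\T_i)\ge(r-1)n/2+t$, and some $\T_i$ has discrepancy at least $t/q$.
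\end{proof}

In the next proof we compare two vertices through their common neighbourhood, an idea also used in~\cite{HLM}.

\begin{lem}\label{potential}
If $\delta(H)\ge(1-1/r)|H|+2$ and $H$ has no switcher, then $H$ has a potential.
\end{lem}
\begin{proof}
A \emph{link} of distinct vertices $x,y$ is an $(r-1)$-clique in $N(\{x,y\})$. Any set of at most $r$ vertices has at least $2r$ common neighbours. So we can greedily find a link of $x,y$ that avoids any prescribed set of at most $2r-1$ vertices.

Given a link $L$ of $x,y$, define $\pi(x,y):=\chi(L+x)-\chi(L+y)$. If $L'$ is a link disjoint from $L$, then $\{L+x,L'+y\}$ and $\{L+y,L'+x\}$ tile the same set. They therefore have the same profile, so $L$ and $L'$ give the same value of $\pi(x,y)$. Any two links are disjoint from some third link. Thus $\pi(x,y)$ does not depend on $L$. Set $\pi(x,x):=0$.

For distinct $x,y,z$, choose disjoint links $L_1,L_2,L_3$ of the pairs $xy,yz,zx$, all avoiding $\{x,y,z\}$. The tilings $\{L_1+x,L_2+y,L_3+z\}$ and $\{L_1+y,L_2+z,L_3+x\}$ cover the same $3r$ vertices, so
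$$\pi(x,y)+\pi(y,z)+\pi(z,x)=0.$$
Fix a vertex $x_0$ and put $g_0(x):=\pi(x,x_0)$. Then $\pi(x,y)=g_0(x)-g_0(y)$ for all $x,y$.

It follows that $\chi(K)-g_0(K)$ takes the same value on any two $r$-cliques that share $r-1$ vertices. So it is constant on the $r$-cliques contained in the members of one equivalence class of $(r+1)$-cliques. Every $r$-clique lies in an $(r+1)$-clique, and by Lemma~\ref{meet} any two classes have members sharing $r-1$ vertices. Hence $\chi(K)-g_0(K)$ equals a fixed vector $c$ for all $r$-cliques $K$, and $g_0+c/r$ is a potential.
\end{proof}

\subsection{Properties of cliques}
In this subsection $H$ is a graph with $\delta(H)>(1-1/r)|H|$ and with a potential $g$. For an $(r+1)$-clique $Q$, summing $g(Q-v)=\chi(Q-v)$ over $v\in Q$ gives
\begin{equation}\label{gQ}
g(Q)=\frac{r-1}r\chi(Q).
\end{equation}

A vertex $u\in Q$ is a \emph{head} of $Q$ if all edges of $Q$ at $u$ have the same colour. An edge $vw$ of $Q$ is \emph{dominating} if every other vertex of $Q$ is joined to $v$ or $w$ by an edge of colour $f(vw)$. In that case we call $\chi(Q)-r\chi(vw)$ a \emph{base} of $Q$. A base is a non-negative integer vector with coordinate sum $\binom r2$. We make two observations.

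\begin{itemize}
\item[(D1)] If $u$ is a head of $Q$, then every edge of $Q$ at $u$ is dominating, and every dominating edge has the colour of these edges. So $\chi(Q-u)$ is the unique base of $Q$.
\item[(D2)] Two dominating edges $vw$ and $vw'$ have the same colour. Indeed, otherwise the first would force $f(ww')=f(vw)$ and the second would force $f(ww')=f(vw')$.
\end{itemize}

\begin{claim}\label{one}
Let $K+u$ and $K+u'$ be $(r+1)$-cliques. Then $\chi(ux)-\chi(u'x)$ is the same for all $x\in K$. Hence either $f(ux)=f(u'x)$ for all $x\in K$, or $u$ and $u'$ are heads of $K+u$ and $K+u'$ respectively.
\end{claim}
\begin{proof}
For each $x\in K$ we have
\[g(u)-g(u')=\chi(K-x+u)-\chi(K-x+u')=\chi(K+u)-\chi(K+u')-\big(\chi(ux)-\chi(u'x)\big).\qedhere\]
\end{proof}

By Claim~\ref{one} and (D1), equivalent $(r+1)$-cliques have the same bases, and if one has a head then so does the other.

\begin{claim}\label{pair}
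Let $L$ be an $(r-1)$-clique, and let $Q=L+v+w$ and $Q'=L+v'+w'$ be $(r+1)$-cliques. Then
\begin{equation}\label{shift}
\chi(Q)-r\chi(vw)=\chi(Q')-r\chi(v'w').
\end{equation}
If $f(vw)=f(v'w')$, then $\chi(xv)+\chi(xw)=\chi(xv')+\chi(xw')$ for all $x\in L$. If $f(vw)\ne f(v'w')$, then $vw$ is dominating in $Q$ and $v'w'$ is dominating in $Q'$.
\end{claim}
\begin{proof}
For $x\in L$ we have
\begin{align*}
g(L)+g(x)&=\chi(L+v)+\chi(L+w)-\chi(L-x+v+w)\\
&=2\chi(L)-\chi(L-x)+\chi(xv)+\chi(xw)-\chi(vw).
\end{align*}
The same holds for $v',w'$. Therefore
$$\chi(xv)+\chi(xw)-\chi(vw)=\chi(xv')+\chi(xw')-\chi(v'w').$$
This gives the last two statements, and summing it over $x\in L$ gives (\ref{shift}).
\end{proof}

\begin{lem}\label{structure}
Either all $(r+1)$-cliques of $H$ have the same profile, or there is a vector $M$ that is a base of every $(r+1)$-clique of $H$.
\end{lem}
\begin{proof}
\emph{Case 1: some $(r+1)$-clique $Q$ has a head.} Let $M$ be the unique base of $Q$, and let $Q'$ be any $(r+1)$-clique. We show that $M$ is a base of $Q'$. By Lemma~\ref{meet}, after passing to equivalent cliques we may assume that $Q=L+v+w$ and $Q'=L+v'+w'$.

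If $f(vw)\ne f(v'w')$, then $vw$ and $v'w'$ are dominating, and we are done by (\ref{shift}). So suppose that $f(vw)=f(v'w')$, and hence $\chi(Q)=\chi(Q')$. If $Q$ has a head in $L$, then by Claim~\ref{pair} this vertex is a head of $Q'$ with the same colour. Otherwise $v$ or $w$ is a head of $Q$. Then $vw$ is dominating in $Q$, so by Claim~\ref{pair} the edge $v'w'$ is dominating in $Q'$. In both situations $M$ is a base of $Q'$.

\smallskip
\emph{Case 2: no $(r+1)$-clique has a head.} By Claim~\ref{one}, any two $J$-equivalent cliques are now related by a colour-preserving bijection that fixes $J$ pointwise. Assume that not all $(r+1)$-cliques have the same profile.

Let $Q,Q'$ be $(r+1)$-cliques with different profiles, and let $J\subseteq Q\cap Q'$ with $|J|\le r-1$. By Lemma~\ref{meet}, they are $J$-equivalent to cliques $L+v+w$ and $L+v'+w'$ with $J\subseteq L$. By (\ref{shift}), the colours $j:=f(vw)$ and $k:=f(v'w')$ are distinct and
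\begin{equation}\label{diff}
\chi(Q)-r\e_j=\chi(Q')-r\e_k.
\end{equation}
Thus $j$ is the unique colour that occurs more often in $Q$ than in $Q'$; denote it by $j(Q,Q')$. By Claim~\ref{pair} and the bijection above,
\begin{equation}\label{avoid}
\text{$Q$ has a dominating edge of colour $j(Q,Q')$ that avoids $J$.}
\end{equation}

We claim that $j(Q,Q')$ does not depend on $Q'$. Let $Q''$ also have a different profile from $Q$. Passing to equivalent cliques does not change profiles. So by Lemma~\ref{meet} with $t=3$, we may assume that $Q,Q',Q''$ contain a common $(r-2)$-clique $J$. By (\ref{avoid}), the triangle $Q\setminus J$ contains dominating edges of $Q$ with colours $j(Q,Q')$ and $j(Q,Q'')$. These edges share a vertex, so the two colours are equal by (D2).

Write $j(Q)$ for this colour. Then $M(Q):=\chi(Q)-r\e_{j(Q)}$ is a base of $Q$. By (\ref{diff}), $M(Q)=M(Q')$ whenever $Q$ and $Q'$ have different profiles. Two cliques with the same profile can both be compared with a third whose profile is different. So $M(Q)$ is the same for all $Q$.
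\end{proof}

\subsection{The discrepancy of a graph with a potential}

\begin{lem}\label{rigid}
Let $H$ be an $n$-vertex graph with a potential $g$ and with $\delta(H)\ge\rho n+m$, where $m>0$. Then every perfect $K_r$-tiling $\T$ of $H$ has discrepancy at least $m/q^2$.
\end{lem}
\begin{proof}
Recall that $\chi(\T)=g(V(H))$ and $e(\T)=\binom r2n/r$.

\smallskip
\emph{Case 1: $\delta(H)>rn/(r+1)$.} Here every edge lies in an $(r+2)$-clique. We first describe the colouring of such a clique $P$; for two colours this description is in~\cite{BCPT}. We claim that there are a vertex $u\in P$ and colours $j,k$, possibly equal, such that all edges of $P$ at $u$ have colour $j$ and all other edges of $P$ have colour $k$.

This is clear if $P$ is monochromatic. Otherwise choose $u,v,x\in P$ with $j:=f(ux)\ne f(vx)=:k$, and let $K:=P-u-v$. By Claim~\ref{one}, all edges from $u$ to $K$ have colour $j$, and all edges from $v$ to $K$ have colour $k$. For distinct $y,z\in K$, Claim~\ref{one} applied to the vertices $u,z$ and the clique $P-u-z$ gives
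$$\chi(uv)+\chi(yz)=\chi(uy)+\chi(vz)=\e_j+\e_k.$$
By symmetry we may assume that $f(uv)=j$. Then every edge in $K$ has colour $k$, as claimed.

Call $k$ the \emph{main colour} of $P$. Evaluating $g$ on the $r$-cliques of $P$ gives
$$g(v)=\frac{r-1}2\e_k\quad\text{for }v\in P-u,\qquad g(u)=(r-1)\e_j-\frac{r-1}2\e_k.$$
So for every $v\in P$, the main colour is the unique coordinate of $g(v)$ with absolute value $(r-1)/2$. As $H$ is connected, all $(r+2)$-cliques have the same main colour $k$.

Let $I$ be the set of vertices $v$ for which the $k$th coordinate of $g(v)$ is negative. Each $(r+2)$-clique has at most one vertex in $I$. So $I$ is independent, and $|I|\le n-\delta(H)$. Hence
$$\chi_k(\T)-\frac{e(\T)}q=\frac{r-1}2\Big(n-2|I|-\frac nq\Big)\ge(r-1)\Big(\delta(H)-\frac n2-\frac n{2q}\Big)\ge m.$$
The last step uses $\rho\ge\frac12+\frac1{2q}$, which holds because $\rho\ge3/4$ if $q=2$, and $\rho\ge2/3$ always.

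\smallskip
\emph{Case 2: $\delta(H)\le rn/(r+1)$.} Now $\rho<r/(r+1)$, so $(r,q)$ is not divisible. Apply Lemma~\ref{structure}.

Suppose first that all $(r+1)$-cliques have the same profile. As $\binom{r+1}2<(a+1)q$, some colour $i$ occurs at most $a$ times in every $(r+1)$-clique, and therefore in every tile. Thus $\chi_i(\T)\le an/r=e(\T)/q-bn/(rq)$. Some other colour then exceeds $e(\T)/q$ by at least $n/(rq^2)$. This suffices, since $m\le(1-\rho)n\le n/r$.

Now suppose that $M$ is a base of every $(r+1)$-clique. Let $B$ be a set of $b$ colours on which $M$ has its largest coordinates. These coordinates sum to at least $b(a+1)$: either each is at least $a+1$, or each of the other $q-b$ coordinates is at most $a$. Call an edge a \emph{$B$-edge} if its colour is in $B$. Every $(r+1)$-clique has at least $b(a+1)$ $B$-edges.

Consider an $r$-clique $K$, and extend it to an $(r+1)$-clique $Q=K+u$. Then $\chi(Q)=M+r\e_j$, where $j$ is the colour of a dominating edge of $Q$. In particular, one of the $r$ edges of $Q$ at $u$ has colour $j$. So $\chi(K)$ is obtained from $M+(r-1)\e_j$ by subtracting the profile of $r-1$ edges. The number of $B$-edges in $K$ is therefore at least
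$$\max\{0,\,b(a+1)-(r-1)\}=b(a+1-\lambda).$$

Write $\delta(H)=(r-1+\nu)n/r$, so that $\mu+rm/n\le\nu\le1/(r+1)$. Evaluate $g(V(H))$ using the partition from Lemma~\ref{mixed} together with (\ref{gQ}). We obtain
\begin{align*}
\frac1b\sum_{i\in B}\chi_i(\T)&\ge\nu n\cdot\frac{r-1}r(a+1)+\big(1-(r+1)\nu\big)\frac nr(a+1-\lambda)\\
&=\frac nr\Big((1-2\nu)(a+1)-\big(1-(r+1)\nu\big)\lambda\Big)=\frac{e(\T)}q+\frac nr\varphi(\nu).
\end{align*}
By (\ref{phi}) and Fact~\ref{arith}, $\varphi(\nu)\ge D(\nu-\mu)\ge rm/(qn)$. So $\T$ has discrepancy at least $m/q$.
\end{proof}

\subsection{Completing the proof}
Let $G$ be as in Theorem~\ref{main}. Put $\eps:=1/(6r^2q)$ and $\xi:=\delta(G)-(1-1/r)n$, so that $\xi\ge\max\{m,3\}$. Take a maximal family of disjoint switchers in $G$, and let $t$ be its size.

Suppose that $t\ge\eps m$. We have $3\lceil\eps m\rceil\le\max\{m,3\}\le\xi$. So Lemma~\ref{many}, applied to $\lceil\eps m\rceil$ of the switchers, gives a perfect $K_r$-tiling of discrepancy at least $\eps m/q=m/(6r^2q^2)$.

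Suppose instead that $t<\eps m$. Let $X$ be the union of the switchers, and let $H:=G-X$. Then $H$ has no switcher, $r$ divides $|H|$, and $|X|\le3rt<n$. Since $1-\rho\le1/r$,
$$\delta(H)-\rho|H|\ge m-3t\ge\frac m2\qquad\text{and}\qquad\delta(H)-\Big(1-\frac1r\Big)|H|\ge\xi-3t\ge(1-3\eps)\xi\ge2.$$
By Theorem~\ref{hs}, $H$ has a perfect $K_r$-tiling. By Lemmas~\ref{potential} and~\ref{rigid}, this tiling has discrepancy at least $m/(2q^2)$. Extend it to $G$ by tiling each switcher. This adds at most $3r^2t/2$ edges, so the discrepancy falls by at most $3r^2t/(2q)\le m/(4q^2)$. The resulting perfect $K_r$-tiling of $G$ has discrepancy at least $m/(4q^2)\ge m/(6r^2q^2)$, as required.\qed

\section{Open problems}\label{open}
The constructions in Section~\ref{extremal} need a perfectly even division of weight among $b$ colours. When each colour has only a few edges, such a division may not exist, and we do not expect $\delta_{r,q}=\rho_{r,q}$ to hold in every case.

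\begin{question}
What is $\delta_{r,q}$ for the pairs not covered by Theorem~\ref{sharp}? The smallest such pairs are $(6,11)$ and $(6,12)$.
\end{question}

When $\mu=0$, Theorem~\ref{main} gives the right threshold, but we have no example showing that the discrepancy can be as small as $O(m)$.

\begin{question}
For which pairs $(r,q)$ does the condition $\delta(G)\ge(1-1/r)n$ already force a perfect $K_r$-tiling of discrepancy $\Omega(n)$?
\end{question}

We have not tried to optimise the constant $1/(12r^2)$ in Theorem~\ref{two}. It would be interesting to find the best constant, at least when $m$ is small compared with $n$.

\end{document}
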